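\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\zl}{\zeta^{\mathfrak{l}}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\Il}{I^{\mathfrak{l}}}

\begin{document}
\title{On the reciprocity-respecting combinations of harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A combination of nested harmonic sums respects reciprocity if its
expansion at large $N$ proceeds in powers of $N(N+1)$ and of its
logarithm. In the literature on anomalous dimensions, the $2^{k-1}$
binomial sums are taken as a basis of such combinations of weight $k$.
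We show that they are not a basis: the reciprocity-respecting rational
combinations make up a positive proportion of all harmonic sums. We give
an exact formula for their dimension in terms of the dimensions of the
spaces of Euler sums. We also prove that the binomial sums span exactly
those combinations whose reciprocity survives a Hurwitz-type deformation.
\end{abstract}

\maketitle

\section{Introduction}

Vermaseren \cite{Ver} and Bl\"umlein--Kurth \cite{BlK} studied the
harmonic sums
\[
S_{N}(a_{1},\dots,a_{p})\coloneqq\sum_{1\le n_{1}\le\cdots\le n_{p}\le N}
f_{a_{1}}(n_{1})\cdots f_{a_{p}}(n_{p}),\qquad
f_{a}(n)\coloneqq\frac{\sgn(a)^{n}}{n^{|a|}},
\]
where $a_{1},\dots,a_{p}$ are nonzero integers. (Physicists write
$S_{a_{p},\dots,a_{1}}(N)$.) The number $|a_{1}|+\cdots+|a_{p}|$ is the
weight, and $p$ is the depth. A sequence $F(N)$ is called
\emph{reciprocity respecting} (RR) if, as $N\to\infty$ through the even
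integers, it has an asymptotic expansion
\begin{equation}
F(N)\sim\sum_{j\ge0}\frac{P_{j}(\log J)}{J^{2j}},\qquad J^{2}=N(N+1),
\label{eq:RR}
\end{equation}
with polynomials $P_{j}$. This is the large $N$ form of the
Gribov--Lipatov relation \cite{BK,DM}. The problem considered here is to
determine the $\mathbb{Q}$-linear combinations of harmonic sums of a given
weight that are RR.

Families of RR combinations were found by Dokshitzer--Marchesini \cite{DM}
and Beccaria--Forini \cite{BF08,BF09}. {\L}ukowski, Rej and Velizhanin
\cite{LRV} introduced, as an equivalent family, the \emph{binomial sums}
\[
B_{N}(k_{1},\dots,k_{p})\coloneqq\sum_{j=1}^{N}(-1)^{N+j}\binom{N}{j}\binom{N+j}{j}
S_{j}(k_{1},\dots,k_{p})\qquad(k_{1},\dots,k_{p}\ge1).
\]
There are $2^{k-1}$ of them in weight $k$, and they serve as the ansatz in
the reconstruction of anomalous dimensions \cite{LRV,MVV}. They are
regarded as a basis of all RR combinations of harmonic sums; see
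\cite[Appendix B]{MV} for a recent explicit statement. We show that this
is false. For example, the combination
\begin{equation}
4S_{N}(1,2,2)-2S_{N}(1,4)-2S_{N}(3,2)+S_{N}(5)+8S_{N}(-3,2)-4S_{N}(-5)
\label{eq:example}
\end{equation}
is RR but is not a linear combination of binomial sums.

To state the results, let $\mathfrak{A}$ be the noncommutative polynomial
ring over $\mathbb{Q}$ in the letters $z_{a}$ $(a\in\mathbb{Z}\setminus\{0\})$,
where $z_{a}$ has weight $|a|$. Define linear maps
$\Omega_{N}\colon\mathfrak{A}\to\mathbb{Q}$ by $\Omega_{N}(1)\coloneqq1$ and
\[
\Omega_{N}(z_{a_{1}}\cdots z_{a_{p}})\coloneqq
\sum_{1\le n_{1}\le\cdots\le n_{p}\le N}2^{\#\{n_{1},\dots,n_{p}\}}
f_{a_{1}}(n_{1})\cdots f_{a_{p}}(n_{p}).
\]
Up to normalization, these are the sums of \cite{BF08,BF09}. We treat the
three sets of indices that occur in applications,
\[
A_{1}\coloneqq\mathbb{Z}\setminus\{0\},\qquad
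A_{2}\coloneqq\mathbb{Z}\setminus\{0,-1\},\qquad
A_{3}\coloneqq\mathbb{Z}_{>0}.
\]
For each such $A$, let $\mathfrak{A}_{k}(A)$ be the span of the words of
weight $k$ in the letters $z_{a}$ $(a\in A)$. Since
$2^{\#\{n_{1},\dots,n_{p}\}}=2\prod_{i<p}(2-\delta_{n_{i},n_{i+1}})$, the
sums $\Omega_{N}$ and $S_{N}$ are related by a triangular transformation.
Hence $\Omega$ maps $\mathfrak{A}_{k}(A)$ onto the span of the harmonic sums
of weight $k$ with indices in $A$, and it is injective by
Lemma \ref{lem:indep} below. We rename the letters as
\[
g_{k}\coloneqq z_{(-1)^{k-1}k},\qquad b_{k}\coloneqq z_{(-1)^{k}k}\qquad(k\ge1)
\]
and put $\mathfrak{G}\coloneqq\mathbb{Q}\langle g_{1},g_{2},\dots\rangle$.
Under $\Omega$, the span of the binomial sums of weight $k$ corresponds to
the weight $k$ part of $\mathfrak{G}$ (Lemma \ref{lem:binomial}). Put
\[
R_{k}(A)\coloneqq\{w\in\mathfrak{A}_{k}(A)\mid\Omega_{N}(w)\text{ is RR}\},\qquad
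r_{k}(A)\coloneqq\dim_{\mathbb{Q}}R_{k}(A).
\]
Finally, let $\mathcal{Z}_{k}(A)\subset\mathbb{R}$ be the $\mathbb{Q}$-span of
the Euler sums
\[
\zeta(a_{1},\dots,a_{p})\coloneqq\sum_{0<n_{1}<\cdots<n_{p}}
f_{a_{1}}(n_{1})\cdots f_{a_{p}}(n_{p})\qquad(a_{p}\ne1)
\]
of weight $k$ with indices in $A$, and put
$D_{A}(X)\coloneqq\sum_{k\ge1}\dim_{\mathbb{Q}}\mathcal{Z}_{k}(A)X^{k}$.
Our first main theorem counts the RR combinations.

\begin{thm}\label{thm:main1}
We have
\[
\sum_{k\ge0}r_{k}(A_{1})X^{k}=\frac{1-2X-XD_{A_{1}}(X)}{1-3X},\qquad
\sum_{k\ge0}r_{k}(A_{2})X^{k}=\frac{1-2X-X^{2}D_{A_{2}}(X)}{(1-X)(1-2X-X^{2})}.
\]
In the non-alternating case, we have the coefficientwise inequality
\[
\sum_{k\ge0}r_{k}(A_{3})X^{k}\ge\frac{1-X-X^{2}-X^{2}D_{A_{3}}(X)}{1-2X}.
\]
\end{thm}

The proof also constructs the spaces $R_{k}(A)$ recursively from the
linear relations among Euler sums; see \eqref{eq:rec}. We do not know
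whether equality holds for $A_{3}$. Upper bounds for
$\dim\mathcal{Z}_{k}(A)$ turn Theorem \ref{thm:main1} into unconditional
lower bounds. Let $F_{k}$ be the Fibonacci numbers, with $F_{0}=0$ and
$F_{1}=1$.

\begin{cor}\label{cor:bounds}
For $k\ge1$, we have
\[
r_{k}(A_{1})\ge\frac{3^{k-1}+F_{k+1}+F_{k+3}}{5}.
\]
Equality for all $k$ is equivalent to Broadhurst's conjecture \cite{Broad}
that $\dim\mathcal{Z}_{k}(A_{1})=F_{k+1}$ for all $k$. Moreover,
\[
\liminf_{k\to\infty}\frac{r_{k}(A)}{\dim\mathfrak{A}_{k}(A)}\ \ge\
\frac{1}{10},\quad1-\frac{1}{\sqrt{2}},\quad\frac{1}{5}
\qquad\text{for }A=A_{1},\ A_{2},\ A_{3},\text{ respectively.}
\]
\end{cor}

In contrast, the proportion of $\mathfrak{G}$ in $\mathfrak{A}_{k}(A)$ tends
to zero exponentially. In low weights the comparison is as follows.
\[
\begin{array}{l|rrrrrrrrr}
k & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
\dim(\mathfrak{G}\cap\mathfrak{A}_{k}(A_{i})),\ i=1,2 & 1 & 2 & 4 & 8 & 16 & 32 & 64 & 128 & 256\\
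r_{k}(A_{1})\ge & 1 & 2 & 4 & 9 & 22 & 58 & 161 & 462 & 1352\\
r_{k}(A_{2})\ge & 1 & 2 & 4 & 8 & 17 & 37 & 83 & 190 & 442\\ \hline
\dim(\mathfrak{G}\cap\mathfrak{A}_{k}(A_{3})) & 1 & 1 & 2 & 3 & 5 & 8 & 13 & 21 & 34\\
r_{k}(A_{3})\ge & 1 & 1 & 2 & 3 & 5 & 9 & 16 & 30 & 57
\end{array}
\]

The binomial ansatz is therefore a stronger assumption than reciprocity.
Our second main theorem identifies this assumption. For a real number
$\alpha>-1$, define $\Omega_{N}^{(\alpha)}$ in the same way as $\Omega_{N}$,
with $\sgn(a)^{n}/(n+\alpha)^{|a|}$ in place of $f_{a}(n)$. Let
$R^{(\alpha)}$ be the space of $w\in\mathfrak{A}$ for which
$\Omega_{N}^{(\alpha)}(w)$ has an expansion \eqref{eq:RR} with
$J^{2}=(N+\alpha)(N+\alpha+1)$.

\begin{thm}\label{thm:main2}
We have
\[
\bigcap_{\alpha>-1}R^{(\alpha)}=\mathfrak{G}.
\]
\end{thm}

\section{Proofs of the main theorems}

By definition, for $w\in\mathfrak{A}$ and $N\ge1$, we have
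\begin{equation}
\Omega_{N}(wz_{a})-\Omega_{N-1}(wz_{a})=f_{a}(N)\bigl(\Omega_{N}(w)+\Omega_{N-1}(w)\bigr),
\qquad\Omega_{0}(wz_{a})=0.\label{eq:diff}
\end{equation}

We begin by locating the binomial sums in $\mathfrak{A}$. The next lemma is
an explicit form of the equivalence asserted in \cite{LRV}. It is a close
relative of the finite two-one formulas of \cite{HHT,Zhao}, and we include
a direct proof. Following \cite{Cha}, we cut a word in two letters $x,y$
between every two equal adjacent letters and call the pieces its blocks.

\begin{lem}\label{lem:binomial}
Let $l_{1},\dots,l_{s}$ be the lengths of the blocks of
$x^{k_{1}-1}y\cdots x^{k_{p}-1}y$. Then
\[
B_{N}(k_{1},\dots,k_{p})=\pm\Omega_{N}(g_{l_{1}}\cdots g_{l_{s}}),
\]
where the sign is $+$ if and only if $k_{1}=1$. Every nonempty word of
$\mathfrak{G}$ occurs exactly once in this way.
\end{lem}

\begin{proof}
For a word $u$ in $x,y$ and $j\ge1$, define $h_{u}(j)$ by
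\[
h_{\emptyset}(j)\coloneqq1,\qquad h_{ux}(j)\coloneqq\frac{h_{u}(j)}{j},\qquad
h_{uy}(j)\coloneqq\sum_{i=1}^{j}\frac{h_{u}(i)}{i}.
\]
Put $c(N,j)\coloneqq(-1)^{N+j}\binom{N}{j}\binom{N+j}{j}$ and
$G_{u}(N)\coloneqq\sum_{j=1}^{N}c(N,j)h_{u}(j)$. The binomial sum in the
statement is $G_{u}(N)$ for $u=x^{k_{1}-1}y\cdots x^{k_{p}-1}y$.
Fix $N\ge1$, and put
\[
q_{j}\coloneqq(-1)^{N+j}\frac{(N+j-1)!}{j!^{2}(N-j)!}\quad(1\le j\le N),\qquad q_{N+1}\coloneqq0.
\]
Then
\[
c(N,j)+c(N-1,j)=2jq_{j},\qquad c(N,j)-c(N-1,j)=2Nq_{j},\qquad
N^{2}q_{j}=j^{2}q_{j}-(j+1)^{2}q_{j+1}.
\]
The last identity gives $N^{2}\sum_{j}q_{j}h_{uy}(j)=\sum_{j}jq_{j}h_{u}(j)$
by partial summation. Therefore
\begin{align*}
G_{ux}(N)+G_{ux}(N-1) & =\bigl(G_{u}(N)-G_{u}(N-1)\bigr)/N,\\
G_{uy}(N)-G_{uy}(N-1) & =\bigl(G_{u}(N)+G_{u}(N-1)\bigr)/N.
\end{align*}
Put $H_{u}(N)\coloneqq G_{u}(N)$ if $u$ ends in $y$, and
$H_{u}(N)\coloneqq(-1)^{N}G_{u}(N)$ if $u$ ends in $x$. Vandermonde's identity
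gives $G_{\emptyset}(N)=1-(-1)^{N}$, so that $H_{y}(N)=\Omega_{N}(g_{1})$ and
$H_{x}(N)=-\Omega_{N}(g_{1})$. For a nonempty word $u$ and $e\in\{x,y\}$, the
two recurrences become
\[
H_{ue}(N)-H_{ue}(N-1)=\begin{cases}
\bigl(H_{u}(N)+H_{u}(N-1)\bigr)/N & \text{if }u\text{ ends in }e,\\
(-1)^{N}\bigl(H_{u}(N)-H_{u}(N-1)\bigr)/N & \text{otherwise.}
\end{cases}
\]
Suppose that $H_{u}(N)=\pm\Omega_{N}(wg_{l})$. By \eqref{eq:diff}, we get
$H_{ue}(N)=\pm\Omega_{N}(wg_{l}g_{1})$ in the first case and
$H_{ue}(N)=\pm\Omega_{N}(wg_{l+1})$ in the second. The formula follows by
induction. The last assertion holds because a word ending in $y$ is
determined by its block lengths, which are arbitrary.
\end{proof}

We next describe the asymptotic expansion of $\Omega_{N}(w)$. Put
\[
\mathcal{E}\coloneqq\mathbb{R}[L][[\nu^{-1}]][\varepsilon]/(\varepsilon^{2}-1).
\]
The constant term of $E\in\mathcal{E}$ is its coefficient of
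$\nu^{0}L^{0}\varepsilon^{0}$. We say that a sequence $F(N)$ has the expansion
$E$ if, for every $m$, it differs by $O(N^{-m})$ from the truncation of $E$
after $\nu^{-m}$, evaluated at
\[
\nu=N+\tfrac{1}{2},\qquad L=\log\nu+\gamma,\qquad\varepsilon=(-1)^{N}.
\]
Here $\gamma$ is Euler's constant. A substitution $\nu\mapsto\nu+c$ is always
understood to include $L\mapsto L+\log(1+c/\nu)$. Let $E^{\pm}$ be obtained
from $E$ by $(\nu,\varepsilon)\mapsto(\nu\pm\frac{1}{2},\pm\varepsilon)$. If
$F(N)$ has the expansion $E$, then $E^{+}$ and $E^{-}$ are the expansions of
$F(N)$ and $F(N-1)$ written in terms of $\nu=N$.

For a polynomial $P$, the map $E\mapsto E^{+}-E^{-}$ sends
\[
\nu^{-j}P(L)\mapsto\nu^{-j-1}\bigl(P'(L)-jP(L)\bigr)+\cdots,\qquad
\varepsilon\nu^{-j}P(L)\mapsto2\varepsilon\nu^{-j}P(L)+\cdots,
\]
where the dots stand for higher powers of $\nu^{-1}$. Hence its kernel is
$\mathbb{R}$ and its image contains $\nu^{-1}\mathcal{E}$. Put
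$\varphi_{k}\coloneqq\nu^{-k}$ and $\varphi_{-k}\coloneqq\varepsilon\nu^{-k}$ for
$k\ge1$. We can thus define a linear map $T\colon\mathfrak{A}\to\mathcal{E}$ by
requiring that $T(1)=1$, that $T(wz_{a})$ have constant term zero, and that
\begin{equation}
T(wz_{a})^{+}-T(wz_{a})^{-}=\varphi_{a}\bigl(T(w)^{+}+T(w)^{-}\bigr).\label{eq:T}
\end{equation}

We call a word \emph{even} or \emph{odd} according to the parity of the
number of letters $b_{k}$ in it. Let $\sigma$ be the involution of
$\mathcal{E}$ that sends $\nu$ to $-\nu$ and fixes $L$ and $\varepsilon$. The
following lemma is, in our notation, the parity theorem of Beccaria and
Forini for complementary sums \cite{BF08,BF09}.

\begin{lem}\label{lem:parity}
We have $\sigma T(w)=T(w)$ if $w$ is an even word, and $\sigma T(w)=-T(w)$
if $w$ is an odd word.
\end{lem}

\begin{proof}
Let $\sigma'$ be the involution $(\nu,L,\varepsilon)\mapsto(-\nu,L,-\varepsilon)$.
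Then $\sigma'(E^{\pm})=(\sigma E)^{\mp}$. We also have
$\sigma'\varphi_{a}=-\chi\varphi_{a}$, where $\chi=1$ if $z_{a}=g_{|a|}$ and
$\chi=-1$ if $z_{a}=b_{|a|}$. Suppose that $\sigma T(w)=\pm T(w)$. Applying
$\sigma'$ to \eqref{eq:T}, we see that $\pm\chi\,\sigma T(wz_{a})$ satisfies
the conditions defining $T(wz_{a})$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:expansion}
There is a linear map $Z\colon\mathfrak{A}\to\mathbb{R}$ with $Z(1)=1$ such
that, for every word $w$, the sequence $\Omega_{N}(w)$ has the expansion
\[
\sum_{uv=w}Z(u)T(v).
\]
We have $Z(\mathfrak{A}_{k}(A))\subset\mathcal{Z}_{k}(A)$ for $k\ge1$. If $w$
does not end in $z_{1}$, then $Z(w)=\lim_{N\to\infty}\Omega_{N}(w)$.
\end{lem}

\begin{proof}
Assume the first assertion for $w$, and put
$E\coloneqq\sum_{uv=w}Z(u)T(vz_{a})$. For $m\ge2$, let $e_{m}(N)$ be
$\Omega_{N}(wz_{a})$ minus the value of the truncation of $E$ after
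$\nu^{-m}$. By \eqref{eq:diff} and \eqref{eq:T}, we have
$e_{m}(N)-e_{m}(N-1)=O(N^{-m})$. Hence $e_{m}(N)$ converges with error
$O(N^{1-m})$, and its limit does not depend on $m$. Defining $Z(wz_{a})$ to
be this limit, we obtain the first assertion for $wz_{a}$.

In particular, $Z(w)$ is the constant term of the expansion of
$\Omega_{N}(w)$, which gives the last assertion. By the harmonic product, a
harmonic sum of weight $k$ with indices in $A$ is a polynomial in $S_{N}(1)$
whose coefficient of degree $i$ is a rational combination of convergent
harmonic sums of weight $k-i$ with indices in $A$. A convergent harmonic sum
differs from its limit by $O(N^{-1/2})$, and $S_{N}(1)=L+O(N^{-1})$. Thus
the constant term lies in $\mathcal{Z}_{k}(A)$.
\end{proof}

For a word $v$, let $w\mapsto w/v$ be the linear map on $\mathfrak{A}$ that
sends $uv$ to $u$ and kills the words not ending in $v$. Put
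$T_{+}(w)\coloneqq T(w)|_{\varepsilon=1}$. Independence theorems are known for
Hurwitz multiple zeta functions \cite{Bou} and for harmonic sums as
sequences \cite{AS}. We need a version for expansions along the even
integers, which we prove by the usual argument with a minimal relation.

\begin{lem}\label{lem:indep}
The series $T_{+}(w)$, where $w$ runs over all words, are linearly
independent over $\mathbb{R}$. The same is true of the sequences
$(\Omega_{N}(w))_{N\ \mathrm{even}}$.
\end{lem}

\begin{proof}
The second assertion follows from the first, since the formula of
Lemma \ref{lem:expansion} is unitriangular. To prove the first, define
operators on $\mathfrak{A}\otimes\mathbb{R}(\nu)$ by
\[
\rho_{\pm}(\nu)w\coloneqq\sum_{k\ge1}\nu^{-k}(w/z_{k}\pm w/z_{-k}),\qquad
C_{\pm}(\nu)\coloneqq\bigl(1+\rho_{\pm}(\nu)\bigr)\bigl(1-\rho_{\pm}(\nu)\bigr)^{-1}.
\]
The operators $\rho_{\pm}(\nu)$ lower the weight, so the matrix entries of
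$C_{\pm}(\nu)$ and of their inverses are polynomials in $\nu^{-1}$. For a word
$w$, put $U_{\pm}(\nu)(w)\coloneqq T(w)^{+}|_{\varepsilon=\pm1}$. We extend
$U_{\pm}(\nu)$ and its shifts $U_{\pm}(\nu-j)$ to $\mathbb{R}(\nu)$-linear maps
from $\mathfrak{A}\otimes\mathbb{R}(\nu)$ to $\mathbb{R}[L]((\nu^{-1}))$.
Equation \eqref{eq:T} says that $U_{\pm}(\nu)=U_{\mp}(\nu-1)C_{\pm}(\nu)$, and
hence
\begin{equation}
U_{+}(\nu)=U_{+}(\nu-2)M(\nu),\qquad M(\nu)\coloneqq C_{-}(\nu-1)C_{+}(\nu).\label{eq:M}
\end{equation}
It suffices to show that $U_{+}(\nu)$ is injective.

Suppose that it is not. Among the nonzero elements of its kernel whose top
weight is minimal, choose $c(\nu)=\sum_{w}c_{w}(\nu)w$ with the fewest words
of top weight, and normalize the coefficient of one of these words to $1$.
By \eqref{eq:M}, the element $M(\nu+2)c(\nu+2)-c(\nu)$ also lies in the
kernel. Since $M(\nu)-1$ lowers the weight, this element is zero by
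minimality. Thus
\[
c(\nu-2)=M(\nu)c(\nu).
\]

We show by descending induction on the weight of $w$ that $c_{w}$ is
constant. By the induction hypothesis, $h(\nu)\coloneqq c_{w}(\nu-2)-c_{w}(\nu)$
is a real linear combination of entries of $M(\nu)-1$. Hence $h$ vanishes at
infinity and has no poles outside $\{0,1\}$. Suppose that $c_{w}$ has a pole.
Among the poles in its class modulo $2\mathbb{Z}$, let $p_{1}$ and $p_{2}$ have
the smallest and the largest real part. Then $h$ has poles at the distinct
points $p_{1}$ and $p_{2}+2$, which are congruent modulo $2\mathbb{Z}$. This
is impossible. Thus $c_{w}$ is a polynomial, $h=0$, and $c_{w}$ is constant.

We now have $C_{+}(\nu)c=C_{-}(\nu-1)^{-1}c$. The left-hand side is a
polynomial in $\nu^{-1}$ and the right-hand side is a polynomial in
$(\nu-1)^{-1}$, so both are equal to $c$. This gives $\rho_{\pm}(\nu)c=0$, that
is, $c/z_{a}=0$ for all $a$. Hence $c$ is a nonzero multiple of the empty
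word, contradicting $T(1)=1$.
\end{proof}

We obtain the following criterion. For positive indices, it is essentially
the parity test of \cite{BFLZ}.

\begin{lem}\label{lem:criterion}
For $w\in\mathfrak{A}$, the sequence $\Omega_{N}(w)$ is RR if and only if
$Z(w/v)=0$ for every odd word $v$.
\end{lem}

\begin{proof}
Along the even integers, the expansion of $\Omega_{N}(w)$ is
$\sum_{v}Z(w/v)T_{+}(v)$. Since $J^{2}=\nu^{2}-\frac{1}{4}$, it has the form
\eqref{eq:RR} if and only if it is fixed by $\sigma$. Now apply
Lemmas \ref{lem:parity} and \ref{lem:indep}.
\end{proof}

We also need a spanning set of Euler sums adapted to this criterion. Let
$\mathcal{C}_{k,p}$ be the set of tuples $\mathbf{k}=(k_{1},\dots,k_{p})$ of
positive integers with sum $k$ such that $k_{2},\dots,k_{p}$ are odd. Put
$\mathcal{C}_{k}\coloneqq\bigcup_{p}\mathcal{C}_{k,p}$ and
\[
w_{\mathbf{k}}\coloneqq g_{k_{1}}\cdots g_{k_{p-1}}b_{k_{p}}.
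\]
We have $\sum_{k\ge1}\#\mathcal{C}_{k}X^{k}=(X+X^{2})/(1-X-X^{2})$, and so
$\#\mathcal{C}_{k}=F_{k+1}$. Exactly $F_{k}$ elements of $\mathcal{C}_{k}$ have
$k_{p}=1$. For the remaining $F_{k-1}$ elements, $w_{\mathbf{k}}$ belongs to
$\mathfrak{A}_{k}(A_{2})$.

We use the following facts on motivic Euler sums; see \cite{DG}, \cite{Brown}
and \cite[Section 2]{Gla}. The space $\mathcal{H}_{k}$ of motivic Euler sums of
weight $k$ is spanned by the motivic iterated integrals
$\Imot(0;c_{1},\dots,c_{k};1)$ with $c_{i}\in\{0,\pm1\}$, and
$\dim\mathcal{H}_{k}\le F_{k+1}$. For $a_{i}=\epsilon_{i}k_{i}$ with
$\epsilon_{i}=\pm1$ and $k_{i}\ge1$, put
$\eta_{i}\coloneqq\epsilon_{i}\cdots\epsilon_{p}$, $\eta_{p+1}\coloneqq1$, and
\[
\zm(a_{1},\dots,a_{p})\coloneqq(-1)^{p}
\Imot(0;\eta_{1},\{0\}^{k_{1}-1},\dots,\eta_{p},\{0\}^{k_{p}-1};1).
\]
The period map $\mathcal{H}_{k}\to\mathbb{R}$ sends this element to
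$\zeta(a_{1},\dots,a_{p})$ if $a_{p}\ne1$. For $k\ge1$ we have
$\Imot(0;\{0\}^{k};1)=0$. There are linear maps
$\partial_{r}\colon\mathcal{H}_{k}\to\mathcal{L}_{r}\otimes\mathcal{H}_{k-r}$, where
$\mathcal{L}$ is the Lie coalgebra of indecomposables, given by
\begin{multline}
\partial_{r}\Imot(c_{0};c_{1},\dots,c_{k};c_{k+1})\\
=\sum_{i=0}^{k-r}\Il(c_{i};c_{i+1},\dots,c_{i+r};c_{i+r+1})\otimes
\Imot(c_{0};c_{1},\dots,c_{i},c_{i+r+1},\dots,c_{k};c_{k+1}).\label{eq:coaction}
\end{multline}
The left factors satisfy
\begin{equation}
\begin{gathered}
\Il(c;\mathbf{c};c')=\Il(0;\mathbf{c};c')-\Il(0;\mathbf{c};c),\qquad
\Il(0;\mathbf{c};0)=\Il(0;\{0\}^{r};c)=0,\\
\Il(0;\{0\}^{s},\eta,\{0\}^{r-1-s};\eta')=(-1)^{s+1}\binom{r-1}{s}\zl(\eta\eta'r)
\qquad(\eta,\eta'=\pm1).
\end{gathered}\label{eq:rules}
\end{equation}
Finally, $\zl(-r)\ne0$ for odd $r\ge1$, and
\begin{equation}
\zl(1)=0,\qquad\zl(r)=\frac{2^{r-1}}{1-2^{r-1}}\zl(-r)\quad(r\ge3\text{ odd}).\label{eq:dist}
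\end{equation}

The next lemma is a variant of the bases of Deligne \cite{Del} and
Hirose--Sato \cite{HS}. The proof follows the $2$-adic method of
\cite{Del,Gla}.

\begin{lem}\label{lem:span}
Let $k\ge1$. The numbers $Z(w_{\mathbf{k}})$ with $\mathbf{k}\in\mathcal{C}_{k}$
span $\mathcal{Z}_{k}(A_{1})$, and those with $k_{p}\ne1$ span
$\mathcal{Z}_{k}(A_{2})$.
\end{lem}

\begin{proof}
Let $\mathcal{F}_{p}$ be the span of the integrals $\Imot(0;\mathbf{c};1)$ in
which $\mathbf{c}$ has at most $p$ nonzero entries. By \eqref{eq:coaction} and
\eqref{eq:rules}, we have
$\partial_{r}\mathcal{F}_{p}\subset\mathcal{L}_{r}\otimes\mathcal{F}_{p-1}$. Let
$p\ge2$ and let $r$ be odd. Modulo $\mathcal{L}_{r}\otimes\mathcal{F}_{p-2}$, a term
of $\partial_{r}\zm(a_{1},\dots,a_{p})$ contributes only if the removed segment
contains exactly one nonzero entry $\eta_{i}$. By \eqref{eq:rules}, it gives
one contribution if its right endpoint is $\eta_{i+1}$, and one if its left
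endpoint is $\eta_{i-1}$. Hence
\begin{equation}
\begin{aligned}
\partial_{r}\zm(a_{1},\dots,a_{p})\equiv{} & \delta_{r,k_{1}}\zl(a_{1})\otimes\zm(a_{2},\dots,a_{p})\\
 & +\sum_{i=2}^{p}\ \sum_{\substack{j\in\{i-1,i\}\\ k_{j}\le r<k_{i-1}+k_{i}}}
\pm\binom{r-1}{k_{j}-1}\zl(\epsilon_{j}r)\otimes\zm(\mathbf{a}^{(i)}),
\end{aligned}\label{eq:graded}
\end{equation}
where $\mathbf{a}^{(i)}$ is obtained from $(a_{1},\dots,a_{p})$ by replacing the
pair $a_{i-1},a_{i}$ with the single entry
$\epsilon_{i-1}\epsilon_{i}(k_{i-1}+k_{i}-r)$.

For $\mathbf{k}\in\mathcal{C}_{k,p}$, write
$w_{\mathbf{k}}=z_{a_{1}}\cdots z_{a_{p}}$ and put
$\xi_{\mathbf{k}}\coloneqq\zm(a_{1},\dots,a_{p})$. We claim that the
$\xi_{\mathbf{k}}$ with $\mathbf{k}\in\mathcal{C}_{k,p}$ are linearly independent
modulo $\mathcal{F}_{p-1}$. For $p=1$, this holds because
$\mathcal{F}_{0}\cap\mathcal{H}_{k}=0$ and $\xi_{(k)}$ has a nonzero period.

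Let $p\ge2$. We have $\epsilon_{j}=(-1)^{k_{j}-1}$ for $j<p$ and
$\epsilon_{p}=(-1)^{k_{p}}=-1$. As $r$ is odd, the merged entry of
$\mathbf{a}^{(i)}$ corresponds to a letter $g$ if $i<p$ and to a letter $b$ if
$i=p$, and its weight is odd if $i\ge3$. So every right factor in
\eqref{eq:graded} is some $\xi_{\mathbf{l}}$ with
$\mathbf{l}\in\mathcal{C}_{k-r,p-1}$. By \eqref{eq:dist}, we can write
\[
\partial_{r}\xi_{\mathbf{k}}\equiv\sum_{\mathbf{l}\in\mathcal{C}_{k-r,p-1}}
m_{\mathbf{k},(\mathbf{l},r)}\,\zl(-r)\otimes\xi_{\mathbf{l}},\qquad
m_{\mathbf{k},(\mathbf{l},r)}\in\mathbb{Z}_{(2)}.
\]
The tuples $(\mathbf{l},r)$ with $r$ odd run over $\mathcal{C}_{k,p}$, so $m$ is a
square matrix.

We reduce $m$ modulo $2$. In a term of \eqref{eq:graded} with $j<p$, either
$\epsilon_{j}=1$, and the coefficient is even by \eqref{eq:dist}, or $k_{j}$ is
even, and then $\binom{r-1}{k_{j}-1}$ is even. The first term of
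\eqref{eq:graded} occurs only for $a_{1}=r$, and it is even by \eqref{eq:dist}.
Only the terms with $i=j=p$ remain. They have $r\ge k_{p}$, and the term with
$r=k_{p}$ has $(\mathbf{l},r)=\mathbf{k}$ and coefficient $\pm1$. Thus, when
$\mathcal{C}_{k,p}$ is ordered by the last entry, $m$ is unitriangular modulo
$2$. In particular $m$ is invertible, and the claim follows by induction
on $p$.

By Lemma \ref{lem:expansion}, we have
$Z(w_{\mathbf{k}})=\sum_{\mathbf{c}}2^{\dep(\mathbf{c})}\zeta(\mathbf{c})$. Here
$\mathbf{c}$ runs over the indices obtained from $(a_{1},\dots,a_{p})$ by merging
groups of adjacent entries, multiplying their signs and adding their
weights. Put $\omega_{\mathbf{k}}\coloneqq\sum_{\mathbf{c}}2^{\dep(\mathbf{c})}\zm(\mathbf{c})$.
Since $\omega_{\mathbf{k}}\equiv2^{p}\xi_{\mathbf{k}}$ modulo $\mathcal{F}_{p-1}$, the
$F_{k+1}$ elements $\omega_{\mathbf{k}}$ $(\mathbf{k}\in\mathcal{C}_{k})$ are linearly
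independent. They therefore form a basis of $\mathcal{H}_{k}$, and taking
periods proves the first assertion.

Write $\mathcal{H}_{k}=V\oplus V'$, where $V$ is spanned by the
$\omega_{\mathbf{k}}$ with $k_{p}\ne1$ and $V'$ by those with $k_{p}=1$. By
\eqref{eq:rules} and \eqref{eq:dist}, the factor $\Il(c;c';c'')$ vanishes
unless $1$ and $-1$ are adjacent in $(c,c',c'')$. Hence $\partial_{1}$ kills
$\zm(a_{1},\dots,a_{p})$ whenever all $a_{i}$ lie in $A_{2}$. In particular,
$\partial_{1}V=0$.

On the other hand, $\partial_{1}$ is injective on $V'$. For $k=1$, this follows
from $\zl(-1)\ne0$. For $k\ge2$, take a nonzero element of $V'$ and let $p\ge2$
be the largest length of a tuple $\mathbf{k}$ occurring in it. The submatrix of
$m$ with rows $k_{p}=1$ and columns $r=1$ is the identity modulo $2$. By the
claim, the image of our element under $\partial_{1}$ is then nonzero modulo
$\mathcal{L}_{1}\otimes\mathcal{F}_{p-2}$.

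Thus $\ker\partial_{1}=V$, and $V$ contains every motivic Euler sum of weight $k$
with indices in $A_{2}$. Taking periods proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Fix $A$ and omit it from the notation. Put
\begin{align*}
P_{k} & \coloneqq\{w\in\mathfrak{A}_{k}\mid Z(w/v)=0\text{ for every nonempty even word }v\},\\
Q_{k} & \coloneqq\{w\in P_{k}\mid Z(w)=0\}.
\end{align*}
Then $R_{0}=\mathbb{Q}$ and $Q_{0}=0$. For $k\ge1$, an element
$w\in\mathfrak{A}_{k}$ equals $\sum_{a}(w/z_{a})z_{a}$, and
$w/(vz_{a})=(w/z_{a})/v$. Therefore Lemma \ref{lem:criterion} gives
\begin{equation}
R_{k}=\bigoplus_{j}R_{k-j}\,g_{j}\oplus\bigoplus_{j}Q_{k-j}\,b_{j},\qquad
P_{k}=\bigoplus_{j}Q_{k-j}\,g_{j}\oplus\bigoplus_{j}R_{k-j}\,b_{j},\label{eq:rec}
\end{equation}
where the sums run over the letters of weight at most $k$ with index in $A$.

Let $G(X)$ and $B(X)$ count these letters $g_{j}$ and $b_{j}$ by weight. Let
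$R(X)$ and $Q(X)$ be the generating series of $\dim R_{k}$ and $\dim Q_{k}$, and
put $I(X)\coloneqq\sum_{k\ge1}\dim Z(P_{k})X^{k}$. By \eqref{eq:rec}, we have
$R=1+GR+BQ$ and $Q+I=GQ+BR$. Hence
\begin{equation}
R=\frac{1-G-BI}{(1-G-B)(1-G+B)}.\label{eq:series}
\end{equation}
For $A=A_{1},A_{2},A_{3}$, the pair $(G,B)$ is respectively
\[
\Bigl(\frac{X}{1-X},\frac{X}{1-X}\Bigr),\qquad
\Bigl(\frac{X}{1-X},\frac{X^{2}}{1-X}\Bigr),\qquad
\Bigl(\frac{X}{1-X^{2}},\frac{X^{2}}{1-X^{2}}\Bigr).
\]
Substituting these in \eqref{eq:series}, we get the three expressions in the
theorem with $I$ in place of $D_{A}$.

By Lemma \ref{lem:expansion}, we have $I\le D_{A}$ coefficientwise, which
proves the inequality for $A_{3}$. Every nonempty suffix of $w_{\mathbf{k}}$ is
odd, so $w_{\mathbf{k}}\in P_{k}$ whenever its indices lie in $A$. By
Lemma \ref{lem:span}, we conclude that $I=D_{A}$ for $A=A_{1}$ and $A=A_{2}$.
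\end{proof}

The recursion \eqref{eq:rec} produces explicit elements outside
$\mathfrak{G}$. The classical evaluations in weights $3$ and $4$ give
\begin{gather*}
Z(z_{1}z_{2})=4\zeta(1,2)+2\zeta(3)=6\zeta(3),\qquad Z(z_{-3})=-\tfrac{3}{2}\zeta(3),\\
Z(z_{1}z_{1}z_{2})=8\zeta(1,1,2)+4\zeta(2,2)+4\zeta(1,3)+2\zeta(4)=14\zeta(4),\qquad Z(z_{4})=2\zeta(4).
\end{gather*}
Hence $z_{1}z_{2}+4z_{-3}\in Q_{3}$ and $z_{1}z_{1}z_{2}-7z_{4}\in Q_{4}$, and we
obtain
\[
(z_{1}z_{2}+4z_{-3})z_{-1}\in R_{4}(A_{1}),\quad
(z_{1}z_{2}+4z_{-3})z_{2}\in R_{5}(A_{2}),\quad
(z_{1}z_{1}z_{2}-7z_{4})z_{2}\in R_{6}(A_{3}).
\]
The image of the second element under $\frac{1}{2}\Omega_{N}$ is
\eqref{eq:example}. By Lemmas \ref{lem:binomial} and \ref{lem:indep}, none of
the three gives a linear combination of binomial sums, even with real
coefficients.

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
Lemma \ref{lem:span} and the upper bound for multiple zeta values \cite{DG}
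give the coefficientwise inequalities
\[
D_{A_{1}}\le\frac{X+X^{2}}{1-X-X^{2}},\qquad
D_{A_{2}}\le\frac{X^{2}}{1-X-X^{2}},\qquad
D_{A_{3}}\le\frac{X^{2}+X^{3}}{1-X^{2}-X^{3}}.
\]
Denote the right-hand sides by $\overline{D}_{A}$. The reciprocals of the
denominators in Theorem \ref{thm:main1} have nonnegative coefficients, so
replacing $D_{A}$ with $\overline{D}_{A}$ gives lower bounds for $r_{k}(A)$.
These are the numbers tabulated in the introduction. For $A_{1}$, the bounds
$\overline{r}_{k}$ satisfy $\overline{r}_{1}=1$ and
$\overline{r}_{k}=3\overline{r}_{k-1}-F_{k}$ for $k\ge2$, which gives the stated
formula. They are all attained if and only if
$D_{A_{1}}=\overline{D}_{A_{1}}$.

The generating series of $\dim\mathfrak{A}_{k}(A)$ is $1/(1-G-B)$. Its unique
pole of smallest modulus is simple, and is $X_{0}=1/3$, $\sqrt{2}-1$, $1/2$ in
the three cases. At this point $\overline{D}_{A}$ converges, to $4/5$,
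$\sqrt{2}-1$, $3/5$, respectively. Since $1-G(X_{0})=B(X_{0})$, comparing
residues in \eqref{eq:series} shows that the ratio of the lower bound to
$\dim\mathfrak{A}_{k}(A)$ tends to $(1-\overline{D}_{A}(X_{0}))/2$.
\end{proof}

It remains to treat the deformation. We reduce a condition imposed for all
values of a parameter to the independence of Hurwitz-type sums, a method
used in \cite{HMO} for another family of series.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Evaluate expansions at $\nu=N+\alpha+\frac{1}{2}$. The proof of the first
assertion of Lemma \ref{lem:expansion} then applies to $\Omega_{N}^{(\alpha)}$,
with the same map $T$ and another linear map $Z^{(\alpha)}$ in place of $Z$. As
in Lemma \ref{lem:criterion}, we get
\[
R^{(\alpha)}=\{w\in\mathfrak{A}\mid Z^{(\alpha)}(w/v)=0\text{ for every odd word }v\}.
\]
An element $w$ belongs to $\mathfrak{G}$ if and only if $w/v=0$ for every odd
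word $v$. It is therefore enough to prove that
$\bigcap_{\alpha}\ker Z^{(\alpha)}=0$.

Let $M$ be a positive even integer and let $w$ be a word. Splitting the range
of summation at $M$, we have
$\Omega_{M+N}(w)=\sum_{uv=w}\Omega_{M}(u)\Omega_{N}^{(M)}(v)$. Taking constant
terms gives
\begin{equation}
Z(w)=\sum_{uv=w}\Omega_{M}(u)Z^{(M)}(v).\label{eq:split}
\end{equation}
Put $Y_{n}\coloneqq\sum_{a}f_{a}(n)z_{a}$. Then
\[
\sum_{u}\Omega_{M}(u)u=\frac{1+Y_{1}}{1-Y_{1}}\cdots\frac{1+Y_{M}}{1-Y_{M}}.
\]
The inverse of this series is
$\sum_{u}(-1)^{\dep(u)}\Omega_{M}(\overleftarrow{u})u$, where $\dep(u)$ is the
number of letters of $u$ and $\overleftarrow{u}$ is its reversal. Hence
\eqref{eq:split} yields
\[
Z^{(M)}(w)=\Omega_{M}(\lambda(w)),\qquad
\lambda(w)\coloneqq\sum_{uv=w}(-1)^{\dep(u)}Z(v)\overleftarrow{u}.
\]
The linear map $\lambda\colon\mathfrak{A}\to\mathfrak{A}\otimes\mathbb{R}$ is
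injective, since $\lambda(w)=\pm\overleftarrow{w}$ modulo words of lower weight.
If $Z^{(M)}(c)=0$ for all positive even $M$, then $\lambda(c)=0$ by
Lemma \ref{lem:indep}, and so $c=0$.
\end{proof}

\end{document}
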